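\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\res}[1]{\big[\!\big[\,#1\,\big]\!\big]}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\MKK}{M_{\rm KK}}

\title{Two-Loop Divergences of Higgs Production and Decay\\ in Warped Models with a Bulk Higgs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the Higgs field propagates in a warped extra dimension, the amplitudes for $gg\to H$ and $H\to\gamma\gamma$ are finite at one-loop order. We show that both diverge logarithmically at two loops, even after the known brane counterterms have been included. We derive the two-loop divergence of the field-dependent gauge kinetic term for a general five-dimensional gauge theory with scalars and Dirac fermions. The formula reproduces the pole at $D=5$ of the QCD decoupling constant and passes seven cancellations required by supersymmetry. It yields the running of the bulk Higgs--gluon and Higgs--photon operators with all gauge, Yukawa and bulk quartic couplings, for any metric, Higgs profile and flavour structure. At relative order $\alpha_s$ we also include the brane terms and so obtain the complete cutoff logarithm. In AdS$_5$ it is enhanced by the volume of the space and violates the one-loop relation between the two amplitudes. For a Planck--TeV hierarchy and fermions localised towards the ultraviolet brane, doubling the cutoff shifts the Kaluza-Klein quark contribution to $H\to\gamma\gamma$ by more than its one-loop value.
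\end{abstract}

\section{Introduction}

The couplings of the Higgs boson to gluons and photons are among the best probes of heavy particles, because in the standard model (SM) they arise only through loops. Warped extra dimensions \cite{RS} predict towers of such particles. A five-dimensional (5D) gauge theory is, however, an effective theory with a rather low cutoff. Before its predictions are compared with data, one needs to know how strongly they depend on that cutoff.

At one-loop order the question has been studied in detail. The sums over Kaluza-Klein (KK) modes converge for one flat extra dimension \cite{Petriello}. For a Higgs on or near the infrared (IR) brane of a warped space, the result depends on whether its profile is resolved \cite{Casagrande,Azatov,Carena,Malm,Hahn}, an issue revisited recently in \cite{Barcelo}. The case of a bulk Higgs was treated by Archer, Carena, Carmona and Neubert \cite{ACCN}, see also \cite{Frank}. They found that both amplitudes are finite, and that KK fermions enhance gluon fusion and reduce the diphoton rate in a correlated way.

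Much less is known at the next order. The effect of higher-dimensional operators was estimated in \cite{Malm}. It was pointed out in \cite{CIPP}, on the basis of power counting, that 5D gauge--Yukawa theories can develop new logarithmic bulk divergences at even loop orders. Two-loop running and Higgs couplings in a supersymmetric 5D model are discussed in \cite{Abdalgabar}. Power counting does not decide whether a divergence is actually present, and with 5D supersymmetry the one considered here is not. To our knowledge its coefficient in the 5D SM has not been calculated. The closest existing result is the two-loop decoupling constant of QCD, which is known in any dimension \cite{Grozin} and implicitly contains the gluon-exchange term.

In this paper we calculate the full coefficient for both amplitudes. Our tools are standard: the low-energy theorem \cite{LET}, the background-field method \cite{Abbott}, and the extraction of poles from the short-distance expansion of propagators \cite{JO}, which becomes purely algebraic in odd dimensions. In section~\ref{sec:generic} we derive and test a formula valid for a general 5D theory. In section~\ref{sec:higgs} we apply it to $gg\to H$ and $H\to\gamma\gamma$ and add the brane logarithms of order $\alpha_s$. Section~\ref{sec:ads} specialises to AdS$_5$, section~\ref{sec:pheno} gives the size of the effects, and section~\ref{sec:concl} contains our conclusions. The diagrams are evaluated in the appendix.

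\section{Ultraviolet Divergences in a Generic 5D Space}
\label{sec:generic}

\subsection{Model and Power Counting}

We consider the model of \cite{ACCN}. All SM fields propagate between two branes in the fixed metric
\begin{equation}
 ds^2=a^2(r)\,\eta_{\mu\nu}dx^\mu dx^\nu-b^2(r)\,dr^2 .
\end{equation}
Each chiral SM fermion is the zero mode of a 5D Dirac field with a bulk mass, and the Yukawa matrices $\mathbf{Y}^{5D}_{u,d,e}$ are arbitrary. We allow for a bulk potential $M_\Phi^2|\Phi|^2+\lambda|\Phi|^4$; in \cite{ACCN} $\lambda=0$. In unitary gauge $\Phi=(0,\varphi/\sqrt2)^T$, with
\begin{equation}\label{eq:phi}
 \varphi=\tilde v\,h(r)+f_0^{(H)}(r)\,H(x)+\dots,\qquad
 \int dr\,a^2b\,h^2=\int dr\,a^2b\,f_0^{(H)\,2}=1 ,
\end{equation}
and $\tilde v\approx246$\,GeV. We use dimensional regularisation with $D=5-2\epsilon$.

Counterterms are local, covariant and polynomial in masses and curvatures. The squared gauge and Yukawa couplings, and $\lambda$, have mass dimension $-1$. If one power of a coupling is absorbed into each field, the fields acquire their usual 4D dimensions. An $n$-loop counterterm then carries $n-1$ squared couplings. It multiplies an operator of dimension at most $4+n$ in the bulk, or $3+n$ on a brane.

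A gauge-invariant coupling of the Higgs to two gluons or photons has dimension at least six. It can therefore first be needed at two loops, and only in the bulk. The only such terms are
\begin{equation}\label{eq:ops}
 \mathcal{L}=-\frac{\varphi^2}{4}\left(z_g\,g_{s5}^2\,G^a_{MN}G^{a\,MN}
   +z_\gamma\,e_5^2\,F_{MN}F^{MN}\right).
\end{equation}
The second is the photon component of the operators $\Phi^\dagger\Phi\,W^2$, $\Phi^\dagger\Phi\,B^2$ and $\Phi^\dagger\tau^a\Phi\,W^aB$. There is no CP-odd partner, since $G\widetilde G$ is not a 5D scalar. The operators in (\ref{eq:ops}) saturate the allowed dimension, so their divergences cannot depend on masses or curvature. We may thus compute them in infinite flat space with constant $\varphi$, and the result holds in every geometry.

One coupling of the model falls outside this counting, namely the quartic coupling $\lambda_{\rm IR}$ on the IR brane, which has dimension $-2$. Diagrams containing it can have further divergences on that brane. We do not compute these. They affect neither the bulk counterterms nor the corrections of relative order $\alpha_s$.

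\subsection{Background-Field Expansion}

It costs no more effort to treat the general Euclidean Lagrangian
\begin{equation}
 \mathcal{L}_E=\tfrac14F^a_{MN}F^a_{MN}+\tfrac12\big(\partial_M\phi+A^a_M\theta^a\phi\big)^2+V(\phi)
 +\bar\psi\big(\slashed\partial-i\slashed A^at^a+M+y^i\phi_i\big)\psi .
\end{equation}
The scalars are real, $V$ is at most quartic, and $M$ and $y^i$ are hermitian. The gauge couplings are included in the generators, with $[\theta^a,\theta^b]=f^{abc}\theta^c$. We write $\phi=v+\sigma$ and $A=\bar A+\mathsf{a}$. Here $v$ is constant and $\bar A$ has a constant field strength $F_{MN}$ along a generator which leaves $v$ invariant. We define $\FF=F_{MN}F_{MN}$ and $n^a=\theta^av$.

The gauge-fixing term $\frac12(D_M\mathsf{a}^a_M+n^a\!\cdot\sigma)^2$ removes the vector--scalar mixing. Vectors and ghosts then have the squared mass matrix $n^a\!\cdot n^b$, scalars have $V''+\sum_an^an^{aT}$, and fermions have the mass matrix $\MM=M+y^iv_i$. The cubic interactions are
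\begin{align}\label{eq:cubic}
 \mathcal{L}_3={}&f^{abc}(D_M\mathsf{a}^a_N)\,\mathsf{a}^b_M\mathsf{a}^c_N
 +f^{abc}(D_M\bar c^a)\,\mathsf{a}^b_Mc^c
 +\mathsf{a}^a_M\,(D_M\sigma)\cdot\theta^a\sigma
 +\tfrac16\lambda_{ijk}\sigma_i\sigma_j\sigma_k\nonumber\\
 &+\tfrac12K^{ab}_i\,\mathsf{a}^a_M\mathsf{a}^b_M\sigma_i
 +\tfrac12\big(K^{ab}_i+f^{abc}n^c_i\big)\bar c^ac^b\sigma_i
 +\bar\psi\big(y^i\sigma_i-i\slashed{\mathsf{a}}^at^a\big)\psi ,
\end{align}
where $K^{ab}_i=\partial(n^a\!\cdot n^b)/\partial v_i$ and $\lambda_{ijk}=V'''$.

A different gauge fixing would change the leading bulk divergence only by local terms proportional to the classical field equations. The gauge field equation vanishes on our background. The scalar equation has dimension three, which leaves no room for a factor $\FF$. Hence the coefficient of $\FF$ is gauge independent for any $v$.

\subsection{Propagators at Short Distances}
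\label{sec:prop}

Consider a scalar of mass $m$ and charge $q$ under the background field. Up to a straight Wilson line, which cancels in vacuum diagrams, its propagator over a separation $x$ is \cite{Schwinger}
\begin{equation}\label{eq:heat}
 \int_0^\infty\!\frac{dt}{(4\pi t)^{D/2}}\;e^{-\rho^2/4t-m^2t}
 \left[1-\frac{q^2}{12}\Big(t^2\FF+t\,|Fx|^2\Big)+\dots\right],\qquad \rho=|x| .
\end{equation}
Covariant derivatives at the two ends act as $D=\partial+\frac{iq}{2}Fx$ and $\bar D=-\partial+\frac{iq}{2}Fx$. For a vector the integrand has an extra factor $e^{-2iqtF}$. For a fermion it has a factor $e^{-iqt\Sigma}$, with $\Sigma=\frac12F_{MN}\gamma_M\gamma_N$, and one applies $m-\slashed D$ to the result.

Each propagator is the sum of a smooth part and a singular part. The smooth part is a power series in $x$ with coefficients proportional to $\Gamma(k-D/2)$, $k$ an integer, and these are finite at $D=5$. (Massless lines may be given an auxiliary mass as an IR regulator.) The singular part is obtained by expanding in $m^2$ and using
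\begin{equation}
 \int\frac{dt\,t^n\,e^{-\rho^2/4t}}{(4\pi t)^{5/2}}
 =\frac{1}{8\pi^2}\left\{\frac1{\rho^3},\ \frac1{2\rho},\ -\frac\rho4,\ \frac{\rho^3}{24}\right\}
 \quad\text{for } n=0,1,2,3 ,
\end{equation}
where the integrals are defined by continuation in $D$. Only odd powers of $\rho$ occur.

This has a useful consequence. One-loop vacuum diagrams, and two-loop diagrams with a quartic vertex, involve only smooth parts and have no pole. The remaining diagrams are integrals over $x$ of three propagators. A pole can only come from a term of degree $-5$ with non-zero angular average.
\begin{itemize}
\item With one singular factor, all derivatives can be moved onto the smooth factors. The integrand is then locally integrable.
\item With two singular factors, each term is a polynomial in $x$ divided by an even power of $\rho$. If its degree is $-5$, it is odd in $x$ and averages to zero.
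\item With three singular factors, one meets $\int d^Dx\,\rho^{-5+6\epsilon}\to\frac{8\pi^2}{3}\,\frac1{4\epsilon}$.
\end{itemize}
There are thus no bulk subdivergences. The pole is simple, and its residue can be computed at $D=5$ from the singular parts alone.

At order $F^2$ we may average over the orientation of $F$, so that $(F^2)_{MN}\to-\frac15\FF\delta_{MN}$ and $|Fx|^2\to\frac15\FF\rho^2$. Terms beyond order $m^2$ are too smooth to contribute. Dropping the factor $1/8\pi^2$, the scalar propagator and its first two proper-time moments become
\begin{equation}\label{eq:G}
 G=\frac1{\rho^3}-\frac{m^2}{2\rho}+q^2\FF\Big(\frac{\rho}{80}-\frac{m^2\rho^3}{1440}\Big),\quad
 G^{(1)}=\frac1{2\rho}+\frac{m^2\rho}{4},\quad
 G^{(2)}=-\frac\rho4-\frac{m^2\rho^3}{24}.
\end{equation}
The vector and fermion propagators are
\begin{equation}\label{eq:VS}
 \mathcal{G}_{MN}=\delta_{MN}G^V-2iqF_{MN}G^{(1)},\qquad
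 S=mP+\slashed x\tilde P-iqm\,G^{(1)}\Sigma-\frac{iq}{2}\,G\,\Xi ,
\end{equation}
where $\Xi=\frac12\{\slashed x,\Sigma\}$ and
\begin{align}
 G^V&=G+\tfrac25q^2\FF G^{(2)}
   =\frac1{\rho^3}-\frac{m^2}{2\rho}-q^2\FF\Big(\frac{7\rho}{80}+\frac{5m^2\rho^3}{288}\Big),\nonumber\\
 P&=G+\tfrac14q^2\FF G^{(2)}
   =\frac1{\rho^3}-\frac{m^2}{2\rho}-q^2\FF\Big(\frac{\rho}{20}+\frac{m^2\rho^3}{90}\Big),\label{eq:PP}\\
 \tilde P&=-\frac{P'}{\rho}-\tfrac1{10}q^2\FF G^{(1)}
   =\frac3{\rho^5}-\frac{m^2}{2\rho^3}+q^2\FF\,\frac{m^2\rho}{120}.\nonumber
\end{align}

\subsection{The Two-Loop Pole}

Multiplying out these expressions, as is done in the appendix, gives the divergent part of the Euclidean effective action,
\begin{equation}\label{eq:pole}
 \Gamma_{\rm div}=\frac1{4\epsilon}\,\frac{\Delta}{30\,(16\pi^2)^2}\int d^5x\,\frac{\FF}{4}.
\end{equation}
We label the diagrams by the spins of their lines, as is customary for the effective potential \cite{Martin}. Then
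\begin{equation}\label{eq:master}
 \Delta=\sum\Big(|y|^2w_{FFS}+|t|^2w_{FFV}+|\theta|^2w_{SSV}+|f|^2w_{VVV}
   +|K|^2w_{VVS}+|\lambda_{ijk}|^2w_{SSS}\Big).
\end{equation}
Each sum runs independently over the three indices of the coupling, in a basis of eigenstates of mass and charge. A charged boson and its conjugate count separately. Lines 1 and 2 are of the same type, and fermion masses are the signed eigenvalues of $\MM$. With the abbreviation
\begin{align}
 (n_1,\dots,n_5)\equiv{}&n_1(q_1^2m_1^2+q_2^2m_2^2)+n_2(q_1^2m_2^2+q_2^2m_1^2)+n_3(q_1^2+q_2^2)m_3^2\nonumber\\
 &+n_4\,q_3^2(m_1^2+m_2^2)+n_5\,q_3^2m_3^2 ,
\end{align}
the weights, with ghosts included, are
\begin{equation}\label{eq:weights}
\begin{aligned}
 w_{FFS}&=4m_1m_2\,(q_1^2+q_2^2-4q_3^2)+(-2,6,6,0,-4),\\
 w_{FFV}&=60\,m_1m_2\,(q_1^2+q_2^2)+(18,-54,-6,-24,12),\\
 w_{SSV}&=\big(5,-11,-\tfrac92,-3,\tfrac72\big),\\
 w_{VVV}&=\tfrac1{12}\,(-395,261,261,261,-395),\\
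 w_{VVS}&=\tfrac14\,(71q_3^2-9q_1^2-9q_2^2),\\
 w_{SSS}&=-\tfrac16\,(q_1^2+q_2^2+q_3^2).
\end{aligned}
\end{equation}
Equations (\ref{eq:pole})--(\ref{eq:weights}) are the basis of everything that follows.

\subsection{Cross Checks}

For a quark of mass $m$ exchanging a massless gluon, $w_{FFV}=24m^2(q_1^2+q_2^2-2q_3^2)$. The colour sum gives
\begin{equation}\label{eq:qcd}
 \Delta=48\,g_{s5}^4m^2\,T_F(C_F-C_A).
\end{equation}
This can be compared with eq.~(3.1) of \cite{Grozin}. In $D=4-2\varepsilon$ dimensions, the two-loop term of the inverse bare decoupling constant of $\alpha_s$ is
\begin{equation}
 \frac{4\varepsilon\,T_F\,g_{s5}^4m^{-4\varepsilon}\,\Gamma^2(\varepsilon)}{(4\pi)^D(2-\varepsilon)(1+2\varepsilon)}
 \left[-\frac{C_F}{3}(9+7\varepsilon-10\varepsilon^2)
 +\frac{C_A}{2}\,\frac{10+11\varepsilon-4\varepsilon^2-4\varepsilon^3}{3+2\varepsilon}\right].
\end{equation}
At $\varepsilon=-\frac12+\epsilon$ its pole is $\frac1{4\epsilon}\,\frac85\,g_{s5}^4m^2T_F(C_F-C_A)/(16\pi^2)^2$. This agrees with (\ref{eq:pole}) and (\ref{eq:qcd}) for both colour structures.

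Supersymmetry provides a test involving all six weights. The 5D prepotential is at most cubic \cite{Seiberg}, so on the Coulomb branch the gauge kinetic term cannot contain a piece quadratic in the masses. Hence $\Delta$ must vanish there.

A vector multiplet contains a real scalar and a Dirac fermion in the adjoint representation. One has $|y|^2=|t|^2=|\theta|^2=|f|^2$ and $|K|^2=(2m_1^2+2m_2^2-m_3^2)|f|^2$, and the fermion masses obey $2m_1m_2=m_1^2+m_2^2-m_3^2$. Only the average over permutations of the three lines matters. We write it as
\begin{equation}\label{eq:sym}
 \{d,o\}\equiv\frac d3\sum_iq_i^2m_i^2+\frac o3\sum_{i\ne j}q_i^2m_j^2,\qquad
 d=2n_1+n_5,\quad o=n_2+n_3+n_4 .
\end{equation}
The $FFS$, $FFV$, $SSV$, $VVV$ and $VVS$ terms add up to
\begin{equation}
 \{4,4\}+\{108,-84\}+\big\{\tfrac{27}2,-\tfrac{37}2\big\}
 +\big\{-\tfrac{395}4,\tfrac{261}4\big\}+\big\{-\tfrac{107}4,\tfrac{133}4\big\}=\{0,0\}.
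\end{equation}

A hypermultiplet contains two complex scalars and a Dirac fermion. Let lines 1 and 2 belong to it, and line 3 to the vector multiplet. The cubic scalar coupling is $(m_1+m_2)t$. Each complex scalar couples to the gaugino with strength $\sqrt2\,t$. In that diagram the product of the two fermion masses has the opposite sign to the one above, because the two fermions descend from 6D fields of opposite chirality. Table~\ref{tab:susy} shows that all five structures cancel.

\begin{table}[t]
\centering
\begin{tabular}{|l|rrrrr|}
\hline
Diagram & $n_1$ & $n_2$ & $n_3$ & $n_4$ & $n_5$\\ \hline
$SSV$ & $20$ & $-44$ & $-18$ & $-12$ & $14$\\
$SSS$ & $-4$ & $-4$ & $2$ & $-4$ & $2$\\
$FFV$ & $48$ & $-24$ & $-36$ & $-24$ & $12$\\
$FFS$, adjoint scalar & $0$ & $8$ & $4$ & $-8$ & $4$\\
$FFS$, gaugino & $-64$ & $64$ & $48$ & $48$ & $-32$\\ \hline
Sum & 0&0&0&0&0\\ \hline
\end{tabular}
\caption{Contributions of a hypermultiplet to $\Delta$, in units of $|t|^2$.}
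\label{tab:susy}
\end{table}

\section{Higgs Production and Decay}
\label{sec:higgs}

We normalise the CP-even amplitudes through the effective couplings
\begin{equation}
 \mathcal{L}_{\rm eff}=-\frac{H}{\tilde v}\left(\frac{\alpha_s}{16\pi}\,C_g\,G^a_{\mu\nu}G^{a\,\mu\nu}
 +\frac{\alpha}{8\pi}\,C_\gamma\,F_{\mu\nu}F^{\mu\nu}\right).
\end{equation}
A heavy SM-like quark gives $C_g=-\frac43$. In the notation of \cite{ACCN}, $C_g=C_q$ and $C_\gamma=C_V+C_S+C_f$.

Let the $\varphi$-dependent part of $\Delta$ be $g_{s5}^2\varphi^2\gamma_g$ for a gluon background and $e_5^2\varphi^2\gamma_\gamma$ for a photon background. The pole $1/4\epsilon$ stands for $\int d\rho/\rho$. The couplings in (\ref{eq:ops}) therefore run according to
\begin{equation}\label{eq:rge}
 z_{g,\gamma}(\mu)=z_{g,\gamma}(\Lambda)+\frac{\gamma_{g,\gamma}}{30\,(16\pi^2)^2}\,\ell,
 \qquad \ell\equiv\ln\frac\Lambda\mu .
\end{equation}
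Inserting (\ref{eq:phi}) and the flat gluon and photon profiles into (\ref{eq:ops}), we find that the logarithm contributes
\begin{equation}\label{eq:dC}
 \delta C_g=\frac{\tilde v^2I\,\gamma_g}{240\pi^2}\,\ell,\qquad
 \delta C_\gamma=\frac{\tilde v^2I\,\gamma_\gamma}{480\pi^2}\,\ell,\qquad
 I=\int dr\,b\,h\,f_0^{(H)} .
\end{equation}
The geometry enters only through $I$, and no expansion in $\tilde v$ has been made.

In the next two subsections $g_s$, $g$ and $g'$ denote the 5D couplings. We set $\varphi=1$ and drop the bulk masses. The number of generations is $n_g$, and
\begin{equation}
 N_f=\Tr\,\mathbf{Y}_f^{5D}\mathbf{Y}_f^{5D\dagger},\qquad
 N_{ff'}=\Tr\,\mathbf{Y}_f^{5D}\mathbf{Y}_f^{5D\dagger}\mathbf{Y}_{f'}^{5D}\mathbf{Y}_{f'}^{5D\dagger}.
\end{equation}
The matrix $\MM$ connects doublets and singlets through $\mathbf{Y}_f^{5D}/\sqrt2$, so each fermion type has $\Tr\,\MM^2=N_f$ per colour. The scalars $H$, $\pi_3$ and $\pi^\pm$ have squared masses $3\lambda$, $\lambda+\frac14(g^2+g'^2)$ and $\lambda+\frac14g^2$.

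The Yukawa sums are traces, for example $\sum|y|^2m_1m_2=\Tr\,y^\dagger\MM y\MM$. The coupling of $H$ is $\MM$ itself, that of $\pi_3$ anticommutes with $\MM$, and $\pi^+$ couples to $\bar U\mathbf{Y}^{5D}_dd-\bar u\mathbf{Y}_u^{5D\dagger}D$. Hence
\begin{equation}\label{eq:traces}
 \sum|y|^2\big(1,\ m_1^2,\ m_1m_2\big)=
 \begin{cases}
  \big(N_f,\ \frac12N_{ff},\ \frac12N_{ff}\big) & \text{for } H,\\[1mm]
  \big(N_f,\ \frac12N_{ff},\ -\frac12N_{ff}\big) & \text{for } \pi_3,\\[1mm]
  \big(N_u+N_d,\ \frac12(N_{uu}+N_{ud}),\ -N_{ud}\big) & \text{for } \pi^+ .
 \end{cases}
\end{equation}
In the last case line 1 is of up type, and $\pi^-$ gives an equal contribution to $\Delta$.

\subsection{Higgs Production via Gluon Fusion}

Only diagrams with quarks depend on $\varphi$. Gluon exchange follows from (\ref{eq:qcd}). For a colourless exchanged boson $q_3=0$ and $q_1=q_2=q$, with $\sum_{\rm colour}q^2=g_s^2/2$. The weights reduce to
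\begin{equation}\label{eq:neutral}
 w_{FFV}=12q^2\big(10m_1m_2-3m_1^2-3m_2^2-m_3^2\big),\qquad
 w_{FFS}=4q^2\big[(m_1+m_2)^2+3m_3^2\big].
\end{equation}
Let $Y_L$ and $Y_f$ be the hypercharges of the doublet and the singlet. For the electroweak bosons one has, per colour,
\begin{equation}
 \sum|t|^2m_1m_2=g'^2Y_LY_fN_f,\qquad
 \sum|t|^2(m_1^2+m_2^2)=\big[\tfrac34g^2+g'^2(Y_L^2+Y_f^2)\big]N_f ,
\end{equation}
while $\sum|t|^2m_3^2=n_g\big(\frac38g^4+\frac{11}{72}g'^4\big)$ for all quarks together. The contributions to $\gamma_g$ are then
\begin{align*}
 \text{gluons:}&\quad -40g_s^2(N_u+N_d),\\
 W^a,\,B\text{:}&\quad -\tfrac{27}2g^2(N_u+N_d)-\tfrac16g'^2(11N_u+35N_d)-\tfrac{n_g}{12}(27g^4+11g'^4),\\
 \text{scalars:}&\quad 6N_{uu}+6N_{dd}-4N_{ud}+\big(36\lambda+\tfrac92g^2+\tfrac32g'^2\big)(N_u+N_d).
\end{align*}
Their sum is
\begin{equation}\label{eq:gammag}
\boxed{\begin{aligned}
 \gamma_g={}&-\big(40g_s^2+9g^2-36\lambda\big)(N_u+N_d)-\tfrac13g'^2(N_u+13N_d)\\
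 &+6N_{uu}+6N_{dd}-4N_{ud}-\tfrac{n_g}{12}\big(27g^4+11g'^4\big).
\end{aligned}}
\end{equation}
The last term shows that the amplitude diverges even when all Yukawa couplings vanish.

\subsection{\boldmath $H\to\gamma\gamma$ Decay}

Charges are now given in units of $e_5$. For a fermion type with charge $Q_f$ and weak isospin $T_3$, the exchange of neutral bosons follows from (\ref{eq:neutral}). Per colour it gives
\begin{align*}
 \text{gluons (quarks only):}&\quad 64g_s^2Q_f^2N_f,\\
 Z,\gamma\text{:}&\quad Q_f^2N_f\big(48g'^2Q_fY_L-9g^2-9g'^2\big)\\
   &\qquad-3n_gQ_f^2\big[(g^2T_3-g'^2Y_L)^2+g'^4Q_f^2\big],\\
 H,\pi_3\text{:}&\quad Q_f^2\big[8N_{ff}+N_f(48\lambda+3g^2+3g'^2)\big].
\end{align*}
Charged bosons connect the two members of a doublet, labelled 1 and 2. With $q_3^2=1$ in (\ref{eq:weights}) we obtain, again per colour,
\begin{align*}
 W^\pm\text{:}&\quad -3g^2\big[N_1(9Q_2^2-3Q_1^2+4)+(1\leftrightarrow2)\big]
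   -\tfrac32n_gg^4(Q_1^2+Q_2^2-2),\\
 \pi^\pm\text{:}&\quad 4N_{12}(8-Q_1^2-Q_2^2)+2\big[N_{11}(3Q_2^2-Q_1^2)+(1\leftrightarrow2)\big]\\
  &\qquad+(N_1+N_2)(4\lambda+g^2)(3Q_1^2+3Q_2^2-2).
\end{align*}
The purely bosonic diagrams are listed in table~\ref{tab:bos}. Adding quarks, leptons and bosons gives
\begin{equation}\label{eq:gammaa}
\boxed{\begin{aligned}
 \gamma_\gamma={}&\tfrac{64}{3}g_s^2(4N_u+N_d)-g^2(42N_u+72N_d+8N_e)
   -\tfrac29g'^2(4N_u+13N_d-81N_e)\\
 &+10N_{uu}+10N_{dd}+\tfrac{268}{3}N_{ud}+6N_{ee}\\
 &+\lambda\big(60N_u+12N_d+52N_e-58g^2-6g'^2-8\lambda\big)\\
 &+\big(\tfrac{191}8+6n_g\big)g^4+\big(\tfrac{51}4+2n_g\big)g^2g'^2
   -\big(\tfrac98+\tfrac{52}9n_g\big)g'^4 .
\end{aligned}}
\end{equation}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Lines & $\sum|\text{coupling}|^2$ & Weight & Contribution to $\gamma_\gamma$\\ \hline
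$W^+W^-(Z,\gamma)$ & $6g^2$ & $\frac16(261m_3^2-134m_1^2)$ & $\frac{127}4g^4$\\
$W^+W^-H$ & $\frac12g^4$ & $-\frac92$ & $-\frac94g^4$\\
$W^\pm(Z,\gamma)\,\pi^\mp$ & $g^2g'^2$ & $\frac{31}2$ & $\frac{31}2g^2g'^2$\\
$\pi^+\pi^-(Z,\gamma)$ & $\frac12(g^2+g'^2)$ & $-12m_1^2-9m_3^2$ & $-\frac32(g^2+g'^2)(4\lambda+g^2)$\\
 & & & $-\frac98(g^2-g'^2)^2$\\
$\pi^\pm(H,\pi_3)W^\mp$ & $2g^2$ & $2m_1^2-14m_2^2-m_3^2$ & $-g^2(52\lambda+3g^2+\frac72g'^2)$\\
$\pi^+\pi^-H$ & $24\lambda^2$ & $-\frac13$ & $-8\lambda^2$\\ \hline
\end{tabular}
\caption{Bosonic contributions to $\gamma_\gamma$. The coupling-weighted mean of $m_3^2$ is $g^2/4$ in the first row and $(g^2-g'^2)^2/[4(g^2+g'^2)]$ in the fourth.}
\label{tab:bos}
\end{table}

\subsection{Brane Terms and the Complete QCD Logarithm}
\label{sec:brane}

The amplitudes have a second source of two-loop logarithms. Brane operators of dimension four run at one loop \cite{GGH,CMS} and can be inserted into the one-loop diagrams. At relative order $\alpha_s$ the relevant ones are the quark kinetic and Yukawa terms. The brane kinetic term of the gluon only redefines $\alpha_s$, because the zero mode is flat.

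These divergences are again independent of curvature and bulk masses. Following \cite{GGH,CMS}, we take a flat half space $x_5>0$ and continue the fields to $x_5<0$ according to their parities. The quark self-energy splits into a translation-invariant part, which has no pole, and the image term
\begin{equation}
 \frac{g_{s5}^2C_F}{2}\int d^5x\,d^5x'\;\bar\psi(x)\,\gamma_M\,S_0(x-x')\,\gamma_N\,\psi(x')\,
 \mathcal{R}_{MN}\,G_0(\mathcal{R}x-x').
\end{equation}
Here $S_0$ and $G_0$ are the free quark and massless scalar propagators, and $\mathcal{R}=\mathrm{diag}(1,1,1,1,-1)$. For external fifth momenta $p_5$ and $p_5'$, the integrals over $x_5$ and $x_5'$ fix the internal quark to have $k_5=\frac12(p_5+p_5')$, with a Jacobian $\frac12$. The remaining 4D integral gives $\ell/8\pi^2$ times the numerator $\MM-\frac i2\slashed p-ik_5\gamma_5$. Contraction with $\mathcal{R}_{MN}\gamma_M\ldots\gamma_N$ multiplies these three terms by $3$, $-1$ and $-5$. Each brane therefore acquires the Euclidean Lagrangian
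\begin{equation}
 \frac{g_{s5}^2C_F\,\ell}{32\pi^2}\;\bar\psi\Big[3\MM+\tfrac12\slashed D_4
 +\tfrac52\gamma_5\big(\overrightarrow{\partial}_{\!5}-\overleftarrow{\partial}_{\!5}\big)\Big]\psi .
\end{equation}
The derivative terms agree with eq.~(34) of \cite{CMS}. To first order we may use the field equation $\gamma_5\partial_5\psi=-(\slashed D_4+\MM)\psi$, which leaves
\begin{equation}\label{eq:zeta}
 \zeta\,\bar\psi\Big[\MM+\tfrac94\slashed D_4\Big]\psi,\qquad
 \zeta=-\frac{g_{s5}^2C_F}{16\pi^2}\,\ell .
\end{equation}
Only the Yukawa part of $\MM$ survives, since one chirality of each field vanishes on the brane.

The complete dependence on $\Lambda$ at relative order $\alpha_s$ is thus the sum of two pieces: the $g_s^2$ terms of (\ref{eq:dC}), and the one-loop amplitude with a single insertion of (\ref{eq:zeta}). Now, for quarks of a given charge $Q_q$, any one-loop amplitude obeys $C_\gamma^q=3Q_q^2C_g^q$, whatever the masses and Yukawa couplings. The second piece therefore drops out of the difference, and
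\begin{equation}\label{eq:corr}
 \frac{d}{d\ln\Lambda}\Big(C^q_\gamma-3Q_q^2\,C^q_g\Big)
 =\frac{9}{10\pi^2}\,Q_q^2\,g_{s5}^2\,N_q\,\tilde v^2I,\qquad q=u,d .
\end{equation}
This holds for any metric and any bulk masses. It shows that no renormalisation of the parameters of the quark sector, in the bulk or on the branes, can make both amplitudes finite.

\section{\boldmath Application to AdS$_5$ Space}
\label{sec:ads}

We now take $a=b=R/r$ with $R\le r\le R'$, and define $\MKK=1/R'$ and $L=\ln(R'/R)$. We work to leading order in $\tilde v^2/\MKK^2$ and $m_H^2/\MKK^2$ and neglect powers of $R/R'$. From \cite{ACCN},
\begin{equation}
 f_0^{(H)}=h=\frac{R'}{R^{3/2}}\sqrt{2(1+\beta)}\,\Big(\frac r{R'}\Big)^{2+\beta},\qquad
 \mathbf{Y}_f^{5D}=\sqrt{\frac{R(1+\beta)}2}\;\mathbf{Y}_f,\qquad g_{s5}^2=RL\,g_s^2 ,
\end{equation}
and likewise for the other gauge couplings. Here $2+\beta$ is the scaling dimension of the dual Higgs operator, and from now on $g_s$, $g$, $g'$ are 4D couplings. The overlap integral is
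\begin{equation}
 I=\frac{R'^2}{R^2}\,\frac{1+\beta}{2+\beta}.
\end{equation}
In terms of $\kappa_g=-\frac34C_g$, the QCD part of the bulk logarithm is
\begin{equation}\label{eq:bulkads}
 \delta\kappa_g=\frac{\alpha_sL}{4\pi}\,\frac{(1+\beta)^2}{2+\beta}\,\frac{\tilde v^2}{\MKK^2}\,
 \Tr\big(\mathbf{Y}_u\mathbf{Y}_u^\dagger+\mathbf{Y}_d\mathbf{Y}_d^\dagger\big)\,\ell .
\end{equation}

The brane logarithm depends on the bulk mass parameters $c_Q$ and $c_q$. It is simplest when the zero modes are localised near the ultraviolet (UV) brane, i.e.\ for $c_Q>\frac12$ and $c_q<-\frac12$, with $\bar c\equiv c_Q-c_q<2+\beta$. The zero modes then do not overlap with the Higgs. Of the one-loop terms in appendix~A of \cite{ACCN} only the one called $\mathcal{H}_q$ survives, and its zero-momentum propagators reduce to step functions. Brane kinetic terms enter these propagators only through the zero-mode subtraction, and so have no effect. The brane Yukawa term adds to the coupling of $Q_L$ to $q_R$, which is the vertex closer to the IR brane. One entry of the Yukawa matrix hence contributes to $\kappa_g$
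\begin{equation}
 \tilde v^2\big|Y^{5D}_{ij}\big|^2\int dr\,\big[b(r)+\zeta\,\delta(r-R')\big]h(r)
 \int_R^rdr'\,b(r')\,h(r')\Big(\frac{r'}r\Big)^{\bar c}
 =\kappa_{ij}\Big[1+(4+2\beta)\frac\zeta R\Big],
\end{equation}
where the one-loop value, in agreement with \cite{ACCN}, is
\begin{equation}\label{eq:oneloop}
 \kappa_{ij}=\frac{\tilde v^2}{\MKK^2}\,\frac{(1+\beta)^2\,|Y_{ij}|^2}{2(2+\beta)(2+\beta+\bar c)} .
\end{equation}

Relative to $\kappa_{ij}$, and in units of $\ell\,\alpha_sL/2\pi$, the brane logarithm is $-\frac43(2+\beta)$ for both amplitudes. The bulk logarithm is $2+\beta+\bar c$ for gluons, by (\ref{eq:bulkads}). For photons it is multiplied by $C_F/(C_F-C_A)=-\frac45$. If the brane terms and $z_{g,\gamma}$ vanish at the scale $\Lambda$, the KK-quark contributions are therefore
\begin{equation}\label{eq:final}
\begin{aligned}
 C_g^{ij}&=-\frac43\,\kappa_{ij}\left[1+\frac{\alpha_sL}{2\pi}
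   \Big(\bar c-\frac{2+\beta}3\Big)\,\ell+\dots\right],\\
 C_\gamma^{ij}&=-4Q_q^2\,\kappa_{ij}\left[1-\frac{\alpha_sL}{2\pi}
   \Big(\frac45\,\bar c+\frac{32}{15}(2+\beta)\Big)\,\ell+\dots\right].
\end{aligned}
\end{equation}
The dots stand for $\Lambda$-independent terms of order $\alpha_s$ and for other higher-order corrections. For entries involving an IR-localised top quark, the one-loop and brane terms change, while (\ref{eq:bulkads}) and (\ref{eq:corr}) remain as they are.

\section{Phenomenology}
\label{sec:pheno}

For a Planck--TeV hierarchy $L\approx34.5$. With $\alpha_s\approx0.08$ at a few TeV, the expansion parameter in (\ref{eq:final}) is $\alpha_sL/2\pi\approx0.44$. The resulting coefficients of $\ell$ are shown in table~\ref{tab:num}.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|cc|cc|}
\hline
 & Brane & \multicolumn{2}{c|}{$gg\to H$} & \multicolumn{2}{c|}{$H\to\gamma\gamma$}\\
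$\beta$ & (both) & bulk & total & bulk & total\\ \hline
1 & $-1.76$ & $1.85$ & $0.09$ & $-1.48$ & $-3.2$\\
3 & $-2.93$ & $2.72$ & $-0.21$ & $-2.18$ & $-5.1$\\
10 & $-7.03$ & $5.80$ & $-1.23$ & $-4.64$ & $-11.7$\\ \hline
\end{tabular}
\caption{Coefficient of $\ln(\Lambda/\mu)$ at order $\alpha_s$, relative to the one-loop KK-quark contribution, for $\bar c=1.2$, $L=34.5$ and $\alpha_s=0.08$.}
\label{tab:num}
\end{table}

The bulk and brane coefficients each exceed the one-loop result. In gluon fusion they largely cancel for a broad Higgs profile. This cancellation depends on the value of $\bar c$, and on two independent operators being set to zero at the same scale. In $H\to\gamma\gamma$ they add.

As an example, take $\beta=1$, $\bar c=1.2$ and $\MKK=4$\,TeV, with Yukawa entries distributed uniformly in the complex disc $|Y_{ij}|\le y_*=3$. From (\ref{eq:oneloop}), KK quarks give on average $\delta\kappa_g\approx0.049$ and $\delta C_\gamma\approx-0.054$ at one loop. Doubling $\Lambda$ shifts $C_\gamma$ by $+0.12$. This is about twice the one-loop KK-quark term and has the opposite sign. With $C_\gamma\approx6.5$ in the SM, it changes the decay rate by almost 4\%.

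The remaining couplings can be assessed through the bulk logarithm. For the same distribution, the mean values of $\Tr\,\mathbf{Y}\mathbf{Y}^\dagger$, $\Tr(\mathbf{Y}\mathbf{Y}^\dagger)^2$ and $\Tr\,\mathbf{Y}_u\mathbf{Y}_u^\dagger\mathbf{Y}_d\mathbf{Y}_d^\dagger$ are $\frac92y_*^2$, $12y_*^4$ and $\frac{27}4y_*^4$. Setting $X=\frac12(1+\beta)y_*^2$, $\lambda=0$ and $n_g=3$, we obtain
\begin{equation}
\begin{aligned}
 \langle\gamma_g\rangle/R^2={}&117X^2-LX\big(360g_s^2+81g^2+21g'^2\big)-\tfrac14L^2\big(27g^4+11g'^4\big),\\
 \langle\gamma_\gamma\rangle/R^2={}&915X^2+LX\big(480g_s^2-549g^2+64g'^2\big)
 +L^2\big(\tfrac{335}8g^4+\tfrac{75}4g^2g'^2-\tfrac{443}{24}g'^4\big).
\end{aligned}
\end{equation}
In the example $X=9$. The QCD term then dominates $\gamma_g$. In $\gamma_\gamma$, the quartic Yukawa term and the weak correction are each about half of the QCD term and nearly cancel one another.

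These numbers measure the ambiguity of the one-loop prediction and should not be read as an improved central value. The natural choice of $\mu$ is of the order of the inverse width of the Higgs profile, $(2+\beta)/R$. For a cutoff near $10/R$ the logarithm is then not large, and the finite two-loop terms may be comparable.

\section{Discussion and Conclusions}
\label{sec:concl}

We have shown that the finiteness of $gg\to H$ and $H\to\gamma\gamma$ in models with a bulk Higgs ends at one loop. At two loops both amplitudes require the bulk operators (\ref{eq:ops}). Their running is given by (\ref{eq:rge}), (\ref{eq:gammag}) and (\ref{eq:gammaa}), and is the same for every metric, including a flat universal extra dimension. The general formula (\ref{eq:master}) can be applied directly to extended gauge groups, such as those of custodial models.

At relative order $\alpha_s$ we have determined the complete cutoff logarithm. The combination (\ref{eq:corr}) is insensitive to brane terms, and shows that the one-loop relation between the quark contributions to the two amplitudes is not preserved. In AdS$_5$ the effect is multiplied by the volume $L$. For a Planck--TeV hierarchy it is large enough that the sign of the KK-quark contribution to $H\to\gamma\gamma$ depends on physics at the cutoff. Bounds on $y_*$ and $\MKK$ derived from the loop-induced Higgs couplings thus involve an assumption about $z_g$ and $z_\gamma$, and the scale at which it is made must be specified. The QCD ambiguity falls in proportion to $L$ in spaces of smaller volume.

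We have not computed the finite two-loop terms, the electroweak and Yukawa brane logarithms, or the brane divergences involving $\lambda_{\rm IR}$. The decay $H\to Z\gamma$ would require a background with $D_M\Phi\ne0$, to which the argument of section~\ref{sec:prop} should extend.

\appendix
\section{Evaluation of the Two-Loop Diagrams}

We evaluate the one-particle irreducible part of $\Gamma=-\frac12\big\langle(\int\mathcal{L}_3)^2\big\rangle$ with the propagators (\ref{eq:G})--(\ref{eq:PP}). Let $\res{X}$ denote 160 times the coefficient of $\FF\rho^{-5}$ in $X$. Since $(8\pi^2)^{-3}\,\frac{8\pi^2}3\,\frac1{160}=\frac14\,\frac1{30(16\pi^2)^2}$, the sum of these brackets is the quantity $\Delta$ in (\ref{eq:pole}).

\paragraph{Fermion loops.}
We take $q_1$ and $q_2$ along the fermion line, so that $q_3=q_2-q_1$. After averaging, $\frac14\mathrm{tr}\,\Sigma^2=-\frac12\FF$ and $\frac14\mathrm{tr}\,\Xi^2=-\frac3{10}\FF\rho^2$. Sorted by the rank of the Dirac matrices, $\frac14\mathrm{tr}\,S_1(x)S_2(-x)=\sum_k\Theta_k$, with
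\begin{align}
 \Theta_0&=m_1m_2P_1P_2, & \Theta_1&=-\rho^2\tilde P_1\tilde P_2,\nonumber\\
 \Theta_2&=\tfrac12q_1q_2m_1m_2\,\FF\,G^{(1)}_1G^{(1)}_2, &
 \Theta_3&=-\tfrac3{40}q_1q_2\,\FF\rho^2\,G_1G_2 .
\end{align}
Using $2q_1q_2=q_1^2+q_2^2-q_3^2$, we find
\begin{align}
 \res{\Theta_0G_3}&=m_1m_2(2q_3^2-8q_1^2-8q_2^2), & \res{\Theta_1G_3}&=(-4,0,0,3,1),\nonumber\\
 \res{\Theta_0G^V_3}&=m_1m_2(-14q_3^2-8q_1^2-8q_2^2), & \res{\Theta_1G^V_3}&=(-4,0,0,-21,25),\\
 \res{\Theta_2G_3}&=10m_1m_2(q_1^2+q_2^2-q_3^2), & \res{\Theta_3G_3}&=(3,3,3,-3,-3).\nonumber
\end{align}
The last line is unchanged under $G_3\to G_3^V$. Scalar exchange gives $w_{FFS}=2\sum_k\res{\Theta_kG_3}$.

Vector exchange gives $w_{FFV}=-\frac12\res{\mathrm{tr}[\gamma_MS_1(x)\gamma_NS_2(-x)]\,\mathcal{G}_{3\,MN}}=-2(A+B)$. The $\delta_{MN}$ part of the propagator yields
\begin{align}
 A&=\res{(5\Theta_0-3\Theta_1+\Theta_2+\Theta_3)G^V_3}\nonumber\\
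  &=-m_1m_2(30q_1^2+30q_2^2+80q_3^2)+(15,3,3,60,-78).
\end{align}
For the $F_{MN}$ part we need $\frac14F_{MN}\mathrm{tr}[\gamma_M\gamma_N\Sigma]=-\FF$ and $\frac14F_{MN}\mathrm{tr}[\gamma_M\slashed x\gamma_N\Xi]=\frac35\FF\rho^2$. It follows that
\begin{align}
 B&=\res{2q_3\FF G_3^{(1)}\big\{m_1m_2\big(q_2G_1G_2^{(1)}-q_1G_1^{(1)}G_2\big)
   +\tfrac3{10}\rho^2\big(q_2\tilde P_1G_2-q_1G_1\tilde P_2\big)\big\}}\nonumber\\
  &=80\,m_1m_2\,q_3^2+(-24,24,0,-48,72).
\end{align}

\paragraph{Bosonic diagrams without derivatives.}
From here on all charges flow from the same vertex, so that $q_1+q_2+q_3=0$. One has $\res{G_1G_2G_3}=2\sum_iq_i^2$, and the symmetry factor $-\frac1{12}$ gives $w_{SSS}$. The diagram with two vectors and a scalar is
\begin{equation}
 -\tfrac14|K|^2\res{\big(5G^V_1G^V_2-4q_1q_2\FF\,G_1^{(1)}G_2^{(1)}\big)G_3}
 =\tfrac52|K|^2\big(7q_3^2-q_1^2-q_2^2\big).
\end{equation}
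The ghost loop with scalar exchange is
\begin{equation}\label{eq:ghs}
 \tfrac18\big(|K|^2-|f|^2m_3^2\big)\res{G_1G_2G_3},
\end{equation}
where in the second term $m_3$ is a vector mass, arising from $n^c\!\cdot n^{c'}$. The terms with $|K|^2$ add up to $w_{VVS}$.

\paragraph{Bosonic diagrams with derivatives.}
Let $t_i$ be the proper time of line $i$, and $\tau_i=q_it_i$. Inserting $t_i$ or $t_i^2$ replaces $G_i$ by $G_i^{(1)}$ or $G_i^{(2)}$. All remaining diagrams are built from
\begin{equation}
 E_{jk}(\tau)=\res{D_j^T\,e^{-2i\tau F}\,\bar D_k\;G_1G_2G_3},
\end{equation}
where $\tau$ is a linear combination of the $\tau_i$ and $D_j$ acts on line $j$. A total derivative has no pole, so $\sum_jE_{jk}=\sum_kE_{jk}=0$.

By (\ref{eq:heat}), multiplication by $x$ acts as $-2t_j\partial_j$ at leading order. To the accuracy needed, $D_j=(1-i\tau_jF)\partial_j$ and $\bar D_k=-(1+i\tau_kF)\partial_k$. Hence $E_{jk}=E_{kj}$, and
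\begin{equation}\label{eq:E}
 E(\tau)\equiv E_{12}(\tau)=p+k\big[\tau^2-\tau(\tau_1+\tau_2)+\tfrac12\tau_1\tau_2\big].
\end{equation}
Here $p=-\res{G_1'G_2'G_3}=(-1,-1,-3,3,1)$, and $k$ is the linear map defined by $k[\tau_i\tau_j]=k_{ij}=-\frac25\res{\FF\,\tau_i\tau_j\,G_1'G_2'G_3}$. From (\ref{eq:G}),
\begin{align}
 k_{11}&=-8q_1^2(3m_1^2-m_2^2-3m_3^2), & k_{33}&=-24q_3^2(m_1^2+m_2^2-m_3^2),\nonumber\\
 k_{12}&=8q_1q_2(m_1^2+m_2^2+m_3^2), & k_{13}&=8q_1q_3(3m_1^2+m_2^2-3m_3^2),
\end{align}
while $k_{22}$ and $k_{23}$ follow from $1\leftrightarrow2$. In particular,
\begin{equation}
 E(\tau_3)=(5,-11,-5,-3,3),\qquad E(\tau_2)=(1,1,-1,1,-1).
\end{equation}
The scalar loop with vector exchange is
\begin{equation}
 w_{SSV}=-\tfrac14(E_{11}+E_{22}-2E_{12})(\tau_3)=\tfrac14(4E_{12}+E_{13}+E_{23})(\tau_3)
 =E(\tau_3)+\tfrac12m_3^2\sum_iq_i^2 .
\end{equation}
In the last step $E_{13}(\tau_3)$ and $E_{23}(\tau_3)$ are obtained from $E(\tau_2)$ by relabelling.

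Finally, the three-vector vertex is proportional to $\delta_{M_1M_2}(D_1-D_2)_{M_3}+\text{cyclic}$. Its square contains three diagonal terms $U$ and six cross terms $U'$, with an overall factor $-\frac1{12}|f|^2$. A diagonal term is $(E_{11}+E_{22}-2E_{12})(\tau_3)$ with the index trace $5+2\FF(\tau_1-\tau_2)^2$ inserted. A cross term is $(E_{12}-E_{13}-E_{22}+E_{23})(\tau_1-\tau_2+\tau_3)$. We may relabel the lines and average over permutations. In the notation of (\ref{eq:sym}),
\begin{gather}
 p\to\{-1,-1\},\qquad k_{11},k_{22}\to\{-24,16\},\qquad k_{33}\to\{24,-24\},\nonumber\\
 k_{12}\to\{-4,-4\},\qquad k_{13},k_{23}\to\{4,-4\},
\end{gather}
so that $E(\tau_3)\to\{13,-19\}$ and $E(\tau_2)\to\{1,1\}$. Then
\begin{align}
 U&\to-20\big[E(\tau_3)+k_{11}+k_{22}-2k_{12}\big]-10\big[E(\tau_2)+k_{11}+k_{33}-2k_{13}\big]
   \to\{610,-430\},\nonumber\\
 U'&\to4E(\tau_1-\tau_2+\tau_3)-E(\tau_1+\tau_2-\tau_3)\to\{-121,103\}.
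\end{align}
The diagram equals $-\frac14(U+2U')=\{-92,56\}$ in units of $|f|^2$. The ghost loop with vector exchange adds $-\frac12E(\tau_3)$, and the second term of (\ref{eq:ghs}) adds $-\frac14\{1,1\}$. The sum is $\frac14\{-395,261\}$, which is $w_{VVV}$.

\begin{thebibliography}{99}
\bibitem{RS} L.~Randall and R.~Sundrum, Phys.\ Rev.\ Lett.\ 83 (1999) 3370 [hep-ph/9905221].
\bibitem{Petriello} F.~J.~Petriello, \emph{Kaluza-Klein effects on Higgs physics in universal extra dimensions}, hep-ph/0204067.
\bibitem{Casagrande} S.~Casagrande, F.~Goertz, U.~Haisch, M.~Neubert and T.~Pfoh, arXiv:1005.4315.
\bibitem{Azatov} A.~Azatov, M.~Toharia and L.~Zhu, arXiv:1006.5939.
\bibitem{Carena} M.~Carena, S.~Casagrande, F.~Goertz, U.~Haisch and M.~Neubert, arXiv:1204.0008.
\bibitem{Malm} R.~Malm, M.~Neubert, K.~Novotny and C.~Schmell, arXiv:1303.5702.
\bibitem{Hahn} J.~Hahn, C.~H\"orner, R.~Malm, M.~Neubert, K.~Novotny and C.~Schmell, arXiv:1312.5731.
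\bibitem{Barcelo} R.~Barcel\'o and S.~Mitra, arXiv:2609.39910.
\bibitem{ACCN} P.~R.~Archer, M.~Carena, A.~Carmona and M.~Neubert, \emph{Higgs production and decay in models of a warped extra dimension with a bulk Higgs}, arXiv:1408.5406.
\bibitem{Frank} M.~Frank, N.~Pourtolami and M.~Toharia, arXiv:1311.1824 and arXiv:1511.01011.
\bibitem{CIPP} G.~Cacciapaglia, W.~Isnard, R.~Pasechnik and A.~Preda, \emph{One loop renormalization of 5D gauge-Yukawa theories}, arXiv:2601.00453.
\bibitem{Abdalgabar} A.~Abdalgabar, A.~S.~Cornell, A.~Deandrea, H.~M.~Esmaeil and M.~O.~Khojali, arXiv:2608.23555.
\bibitem{Grozin} A.~G.~Grozin, M.~H\"oschele, J.~Hoff and M.~Steinhauser, \emph{Simultaneous decoupling of bottom and charm quarks}, arXiv:1107.5970.
\bibitem{LET} J.~Ellis, M.~K.~Gaillard and D.~V.~Nanopoulos, Nucl.\ Phys.\ B106 (1976) 292; M.~A.~Shifman, A.~I.~Vainshtein, M.~B.~Voloshin and V.~I.~Zakharov, Sov.\ J.\ Nucl.\ Phys.\ 30 (1979) 711.
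\bibitem{Abbott} L.~F.~Abbott, Nucl.\ Phys.\ B185 (1981) 189.
\bibitem{JO} I.~Jack and H.~Osborn, Nucl.\ Phys.\ B207 (1982) 474; M.~L\"uscher, Annals Phys.\ 142 (1982) 359.
\bibitem{Schwinger} J.~Schwinger, Phys.\ Rev.\ 82 (1951) 664.
\bibitem{Martin} S.~P.~Martin, Phys.\ Rev.\ D65 (2002) 116003 [hep-ph/0111209].
\bibitem{Seiberg} N.~Seiberg, hep-th/9608111; K.~Intriligator, D.~R.~Morrison and N.~Seiberg, hep-th/9702198.
\bibitem{GGH} H.~Georgi, A.~K.~Grant and G.~Hailu, \emph{Brane couplings from bulk loops}, hep-ph/0012379.
\bibitem{CMS} H.-C.~Cheng, K.~T.~Matchev and M.~Schmaltz, \emph{Radiative corrections to Kaluza-Klein masses}, hep-ph/0204342.
\end{thebibliography}

\end{document}
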